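\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem*{mainthm}{Main Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\newtheorem{question}[thm]{Question}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Ext}{Ext}
\newcommand{\m}{\mathfrak m}
\newcommand{\p}{\mathfrak p}
\newcommand{\Q}{\mathbb Q}

\begin{document}
\title{On the Lyubeznik numbers and the prime spectrum of a local ring}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A$ be a local ring containing a field and let $B=\widehat{\hat A^{sh}}$. By theorems of Lyubeznik and Zhang, the highest Lyubeznik number of $A$ can be read off from the Zariski topological space $\Spec B$. We prove that in characteristic zero this space determines every Lyubeznik number of $A$. The main step shows that a complete normal local domain of dimension at least three, with algebraically closed residue field of characteristic zero, is determined by its partially ordered set of prime ideals.
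\end{abstract}
\maketitle

\section{Introduction}
All local rings in this paper are commutative and Noetherian. Let $A$ be a $d$-dimensional local ring containing a field, and write $\hat A=R/I$ with $(R,\m,k)$ an $n$-dimensional complete regular local ring containing a field. The Lyubeznik numbers
$$\lambda_{i,j}(A)=\dim_k\Ext^i_R(k,H^{n-j}_I(R))$$
are finite, are independent of the presentation, and vanish unless $0\le i\le j\le d$ \cite{L1}. They are unchanged when $A$ is replaced by $B=\widehat{\hat A^{sh}}$, the completed strict Henselization of $\hat A$ \cite{L2}. We study how much of this table of numbers is determined by the Zariski topology of $\Spec B$.

\begin{defn}
The vertices of the graph $\Gamma_i$ are the irreducible components of $\Spec B$ of dimension at least $i$. Two of them are adjacent if their intersection has dimension at least $i-1$. Let $\gamma_i$ be the number of connected components of $\Gamma_i$, and let $t_i$ be the number of those in which every vertex has dimension exactly $i$.
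\end{defn}

Thus $\Gamma_d$ is the Hochster--Huneke graph \cite{HH}. Zhang \cite{Z1} proved that $\lambda_{d,d}(A)=\gamma_d$, after Kawasaki \cite{K} and Walther \cite{W} had treated $d\le2$ and Lyubeznik \cite{L2} had treated characteristic $p$. A version in mixed characteristic is in \cite{Z2}. For equidimensional rings, $\lambda_{0,1}$ and $\lambda_{1,2}$ are also given by graphs \cite{W,NSW}; see \cite{RWZ} for further results in low dimension. The known topological descriptions of the other entries \cite{GS,BB,RSW,BBLSZ} use sheaves for the classical or the \'etale topology, so they need more than the space of prime ideals. This suggests the following question.

\begin{question}\label{q}
Does the topological space $\Spec B$, or equivalently the partially ordered set of primes of $B$, determine $\lambda_{i,j}(A)$ for all $i$ and $j$?
\end{question}

We answer it affirmatively in characteristic zero, with no further hypothesis on $A$.

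\begin{mainthm}
Let $A$ and $A'$ be local rings containing fields, and let $B=\widehat{\hat A^{sh}}$ and $B'=\widehat{\hat{A'}^{sh}}$.
\begin{enumerate}
\item[(a)] $\lambda_{i,i}(A)=t_i$ for all $i$. If $\dim A\ge2$, then $\lambda_{0,1}(A)=\gamma_2-1$ and $\lambda_{1,2}(A)=\gamma_3-\gamma_2+t_2$.
\item[(b)] If $A$ contains $\Q$ and $\Spec B$ is homeomorphic to $\Spec B'$, then
$$\lambda_{i,j}(A)=\lambda_{i,j}(A')\qquad\text{for all $i$ and $j$.}$$
\end{enumerate}
\end{mainthm}

Part (a) is a short deduction from the results and methods of \cite{Z1,NSW}, and is needed for (b), which is the main result. We do not obtain a closed formula for the remaining entries, and we leave Question \ref{q} open in characteristic $p$.

The entries in (a) are the only ones with $i\le j$ that the graphs determine. Indeed, the cone over a complex abelian variety of dimension $g\ge2$ has the same graphs as a regular ring, but $\lambda_{0,j}\neq0$ for $2\le j\le g$, and $\lambda_{2,3}=4$ if $g=2$ \cite{GS}. Adjoining a variable moves the entry $(i,j)$ to $(i+1,j+1)$, so all other positions occur. Part (b) therefore has to use much more of the spectrum. It rests on the following theorem, in which a tilde denotes normalization.

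\begin{thm}\label{rec}
Let $B$ and $B'$ be complete local domains of dimension $d\ge3$ that contain $\Q$ and have algebraically closed residue fields. For every homeomorphism $\phi\colon\Spec B\to\Spec B'$ there is a unique ring isomorphism $\rho\colon\tilde B'\to\tilde B$ such that
\begin{equation}\label{ind}
\rho^{-1}(P)\cap B'=\phi(P\cap B)
\end{equation}
for all $P\in\Spec\tilde B$.
\end{thm}

This is a local analogue of theorems of Koll\'ar, Lieblich, Olsson and Sawin \cite{KLOS}. They recover a normal projective variety of characteristic zero from its Zariski topology if the dimension is at least four, or at least two over an uncountable field. Like them, we work with pencils of divisors. We do not, however, recover linear equivalence. We use completeness to differentiate the equation of $\phi(V(f))$ with respect to $f$.

Theorem \ref{rec} is proved in Section 2, and the Main Theorem is deduced in Section 3.

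\section{Proof of Theorem \ref{rec}}
In this section, unless stated otherwise, $(B,\m)$ and $(B',\m')$ are complete local domains containing $\Q$ with algebraically closed residue fields, of dimension $d\ge2$. Their fraction fields are $K$ and $K'$, and $\phi\colon\Spec B\to\Spec B'$ is a homeomorphism. The ring $\tilde B$ is finite over $B$ and is a ring of the same kind. Closed sets carry the reduced structure, and $I(Z)$ is the ideal of $Z$.

A \emph{curve} is a prime with one-dimensional quotient. A nonmaximal prime in an open set $U$ is an intersection of curves in $U$, since the punctured spectrum is Jacobson. We call $\alpha,\beta\in\m$ \emph{coprime} if $(\alpha,\beta)$ has height two. In that case no two of the hypersurfaces $V(\alpha-q\beta)$, $q\in\Q$, share a component. Any two nonzero elements of $\m$ are coprime to a common third element.

We say that $\phi$ is \emph{generically algebraic} if some isomorphism $\rho\colon\tilde B'\to\tilde B$ satisfies \eqref{ind} on a dense open set. A \emph{linearization} of $\phi$ is a nonzero additive map $T\colon\m\to B'$ such that $T(\p)\subseteq\phi(\p)$ for all primes $\p$. We will prove three propositions.

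\begin{prop}\label{lin}
Let $d=3$, and allow $B$ to be any complete local domain. Given $0\ne h_0\in\m$ and $N\ge1$, there are a nonzero $f\in h_0+\m^N$ and an irreducible component $Y$ of $V(f)$ such that $\phi|_Y\colon Y\to\phi(Y)$ has a linearization.
\end{prop}

\begin{prop}\label{surf}
If $d=2$ and $\phi$ has a linearization, then $\phi$ is generically algebraic.
\end{prop}

\begin{prop}\label{glue}
Let $d\ge3$. The conclusion of Theorem \ref{rec} holds if there are $f_n\in\m^n$, $n\geq1$, such that:
\begin{enumerate}
\item[(i)] any $d$ of the $f_n$ form a system of parameters;
\item[(ii)] the punctured spectrum of $\tilde B/f_n\tilde B$ is normal, and $f_n$ lies in no height one prime of $B$ containing the conductor;
\item[(iii)] the restriction of $\phi$ to $Y_n=V(f_n)$ is generically algebraic.
\end{enumerate}
\end{prop}

By Grothendieck's connectedness theorem \cite[Chapter 19]{BS}, a hypersurface in a complete local domain of dimension at least three has connected punctured spectrum. So (ii) implies that $Y_n$ is irreducible, and that its normalization is the ring of functions on the punctured spectrum of $\tilde B/f_n\tilde B$.

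\begin{proof}[Proof of Theorem \ref{rec}]
We argue by induction on $d$ and choose the $f_n$ successively. By Flenner's local Bertini theorem \cite[\S4]{F}, a general linear combination of generators of $\m^n$ cuts out a normal subscheme of the punctured spectrum of $\tilde B$. It also avoids any given finite set of nonmaximal primes. This gives (i) and (ii). If $d\ge4$, then (iii) holds by induction.

Let $d=3$. Normality in (ii) now means regularity. By the Jacobian criterion, it says that $V(f_n)\subset\Spec\tilde B$ meets two closed sets in at most the closed point: the singular locus, and the common zero set of the $\partial f_n$, where $\partial$ runs over the derivations of $\tilde B$ over a coefficient field. This condition, like the avoidance of finitely many primes, persists under sufficiently small $\m$-adic perturbations of $f_n$. By Propositions \ref{lin} and \ref{surf}, some such perturbation satisfies (iii). In both cases Proposition \ref{glue} applies.
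\end{proof}

We now prove the three propositions in order. The first uses the classical expression of a derivative as the logarithm of a translation operator.

\begin{proof}[Proof of Proposition \ref{lin}]
We may assume $h_0\notin\m^N$. Choose a coefficient field $k'$ and parameters $x,y,z$ of $B'$ such that $V(x,y)$ meets $\phi(V(h_0))$ only in the closed point. Put $S=k'[[x,y]]$, with maximal ideal $\m_S$, and let
$$\psi\colon\Spec B\xrightarrow{\ \phi\ }\Spec B'\longrightarrow\Spec S[[z]].$$
This map is closed and surjective, has finite fibres, and preserves dimensions.

A \emph{box} will mean a coset of an ideal of height at least two that is contained in $h_0+(\m^N\cap I(\psi^{-1}V(x,y)))$. If $f$ lies in a box, then $\psi(V(f))$ is a hypersurface not containing $V(x,y)$. It is therefore defined by a unique squarefree Weierstrass polynomial $G_f\in S[z]$. Let $m(f)$ be the degree of $G_f$ and $\delta_f\neq0$ its discriminant.

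For a prime element $\pi\in S$ put $Z_\pi=\psi^{-1}V(\pi)$. The set $V(f)\cap Z_\pi$ is one-dimensional and maps onto $V(G_f,\pi)$. If $\pi\nmid\delta_f$, the ideal $(G_f,\pi)$ is radical. So, for $f$ and $g$ in a box:
\begin{itemize}
\item[$(*)$] If $\pi\nmid\delta_f$ and $g$ vanishes on $V(f)\cap Z_\pi$, then $G_f$ divides $G_g$ modulo $\pi$. Hence $m(g)\ge m(f)$, and in case of equality $G_g\equiv G_f \pmod\pi$.
\end{itemize}

\emph{Step 1: the degree is constant on some box.} By $(*)$, every element $f$ of a box lies in arbitrarily small sub-boxes on which $m\ge m(f)$. If $m$ were nonconstant on every box, we could therefore construct nested boxes $g_r+J_r$ with $J_r\subseteq\m^r$ and $m\ge r$ on $g_r+J_r$. Since $B$ is complete, they would have a common element, which is absurd. Fix a box $h+J$ on which the degree has a constant value $m$.

\emph{Step 2: uniform congruences.} Let $o$ be the order of $\delta_h$, and take nonassociate primes $\pi_0,\dots,\pi_o$ not dividing $\delta_h$. Intersect $J$ with the ideals $I(V(h)\cap Z_{\pi_i})$. By $(*)$, we now have $\delta_f\equiv\delta_h\pmod{\pi_0\cdots\pi_o}$ for all $f\in h+J$, so all these discriminants have the same initial form. Choose $c\in k'$ such that $y-cx$ does not divide that form, and let
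$$\Pi=\{y-cx-x^2u: u\in k'[[x]]\}.$$
This is an uncountable set of nonassociate primes, none of which divides any $\delta_f$. By $(*)$,
\begin{equation}\label{cong}
G_f\equiv G_g\pmod\pi\qquad\text{if }f,g\in h+J,\ \pi\in\Pi,\ f-g\in I(Z_\pi).
\end{equation}

For a countable set $\Sigma\subset\Pi$ let $\mathfrak a_\Sigma=\sum_{\pi\in\Pi\setminus\Sigma}I(Z_\pi)$. For each $r$ choose a countable $\Sigma_r$ for which $\mathfrak a_{\Sigma_r}+\m^r$ is minimal, and remove $\bigcup_r\Sigma_r$ from $\Pi$. By Krull's intersection theorem, the ideal $\mathfrak a=\sum_{\pi\in\Pi}I(Z_\pi)$ is now unchanged when finitely many summands are omitted. It has height at least two, and so does $H=\mathfrak aJ$.

\emph{Step 3: higher differences tend to zero.} The additive group $H$ acts by translation on functions $h+J\to S[z]$, one of which is $G\colon f\mapsto G_f$. Let $\mathcal I$ be the augmentation ideal of the group algebra $\Q[H]$. It is generated by the operators $\Delta_e$, $e\in H$, where $(\Delta_eF)(f)=F(f+e)-F(f)$.

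We have $\Delta_{e+e'}=\Delta_e+\Delta_{e'}+\Delta_e\Delta_{e'}$. So, for any finite $\Sigma\subset\Pi$, the ideal $\mathcal I$ is already generated by the $\Delta_e$ with $e\in I(Z_\pi)J$ and $\pi\in\Pi\setminus\Sigma$. By induction, $\mathcal I^r$ is generated by the products $\Delta_{e_1}\cdots\Delta_{e_r}$ with $e_i\in I(Z_{\pi_i})J$ for \emph{distinct} $\pi_1,\dots,\pi_r\in\Pi$. The operators commute, so by \eqref{cong} the values of $\Delta_{e_1}\cdots\Delta_{e_r}G$ are divisible by each $\pi_i$, and hence by their product. Therefore every function in $\mathcal I^rG$ takes values in $\m_S^rS[z]$.

\emph{Step 4: differentiation.} By Step 3, elements of the $\mathcal I$-adic completion of $\Q[H]$ can be applied to $G$. In this completion put
$$D_e=\log(1+\Delta_e)=\sum_{r\ge1}\frac{(-1)^{r-1}}r\Delta_e^r.$$
Then $D_{e+e'}=D_e+D_{e'}$, and $\Delta_e=\exp(D_e)-1$ is a multiple of $D_e$. The values of $D_eG$ are polynomials of degree less than $m$.

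Choose $b\in H$ coprime to $h$. No two of the hypersurfaces $V(h+b^r)$, $r\ge2$, share a component. As $\psi$ has finite fibres, $G$ is nonconstant on $h+b\m$. Hence $(D_{b\alpha_0}G)(f)\ne0$ for some $\alpha_0\in\m$ and $f\in h+J$. This polynomial is not divisible by $G_f$, so it does not vanish on $\psi(Y)$ for some component $Y$ of $V(f)$.

For $\alpha\in\m$, let $T(\alpha)$ be the image of $(D_{b\alpha}G)(f)$ in $B'/I(\phi(Y))$. The map $T$ is additive and nonzero. If $\alpha\in\p\in Y$, then $f+rb\alpha\in\p$, and so $G_{f+rb\alpha}\in\phi(\p)$, for all integers $r$. Since ideals are closed, $T(\alpha)$ vanishes at $\phi(\p)$. In particular $T$ kills $I(Y)$, and it induces a linearization of $\phi|_Y$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{surf}]
Put $O=\tilde B$ and $O'=\tilde B'$, and let $T$ be a linearization. It is $\Q$-linear.

\emph{Step 1: an embedding $O\subseteq O'$.} Let $\alpha,\beta\in\m$ be coprime and let $c\in B$. If a curve $\p$ contains $\alpha-q\beta$ with $q\in\Q$, then $T(\alpha)\equiv qT(\beta)$ and $T(c\alpha)\equiv qT(c\beta)$ modulo $\phi(\p)$. There are infinitely many such curves, so
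$$T(c\alpha)T(\beta)=T(\alpha)T(c\beta),$$
and $T(\beta)=0$ implies $T(\alpha)=0$. Since $T\ne0$, it follows that $T$ is injective and that $\sigma(c)=T(c\alpha)/T(\alpha)$ is independent of $0\ne\alpha\in\m$. Thus $\sigma\colon B\to K'$ is an injective ring homomorphism. Its image lies in $T(\alpha)^{-1}B'$, so it is integral over $B'$. Hence $\sigma$ extends to an embedding $O\subseteq O'$.

If $T(\alpha)$ and $\sigma(\alpha)$ lie outside a curve $P'$ of $O'$, then $P'\cap B=\phi^{-1}(P'\cap B')$. So $P'\mapsto P=P'\cap O$ is a bijection, compatible with $\phi$, between cofinite sets of curves of $O'$ and of $O$. We call these curves \emph{matched}, and we may discard finitely many matched pairs. In particular the embedding is local. It remains to show that $O=O'$.

\emph{Step 2: residue fields and ramification.} Choose coefficient fields $k\subseteq k'$ of $O\subseteq O'$, and put $r=\alpha/\beta$ with $\alpha,\beta$ coprime. The function $r$ takes infinitely many values in $\Q$ at curves of $O'$, whereas an element of $O'$ takes at most one value in $k'$. So for each $c\in k'$ we have $(r-c)^{-1}\notin O'$, and $r$ takes the value $c$ at some curve $P'$. For all but finitely many $c$ this curve is matched, so $c$ lies in the subfield $\kappa(P)\cong k((s))$ of $\kappa(P')\cong k'((s'))$. Passing to residue fields gives $c\in k$. Hence $k=k'$.

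Choose a curve $P'\not\ni\beta$ at which $r$ has a rational value $q$, and a uniformizer $\xi$ of $O'_{P'}$. The continuous differentials of $O'$ over $k$ have basis $d\xi,d\beta$ at $P'$, and $r-q$ is a unit times a positive power of $\xi$. Therefore
$$\omega=d\alpha\wedge d\beta=\beta\,dr\wedge d\beta\ne0.$$
The form $\omega$ vanishes at every matched $P'$ with $PO'_{P'}\ne P'O'_{P'}$. We discard these finitely many pairs.

\emph{Step 3: $\kappa(P)=\kappa(P')$ for matched curves.} Let $e=[\kappa(P'):\kappa(P)]$. Let $x$ be a uniformizer of $O_P$, and hence of $O'_{P'}$, and let $t\in O_P$ lift a uniformizer of $\kappa(P)$. Take an embedded resolution of the divisors of $x$ and $t$, and keep blowing up the closed point of the strict transform of $P$. For every large $N$ we reach a local ring with regular parameters $t$ and $y=x/t^N$.

Do the same for $P'$, starting with a resolution that dominates the first one. There $t$ is a unit times the $e$-th power of a parameter. For large $N$ we thus obtain a map of completed local rings
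$$k[[t,y]]\longrightarrow k[[t^{1/e},y]].$$
The branches $y=ct^{1/e}$, $c\in k^*$, define distinct curves of $O'$, because curves of a complete local ring are unibranch. Those with the same value of $c^e$ contract to the same curve of $O$. Almost all of them are matched, so $e=1$.

\emph{Step 4: no curve is contracted.} For a curve $F$ of $O$ or $O'$, let $v_F$ be the order of vanishing along $F$, and let $\mu_F$ be the normalized valuation of $\kappa(F)\cong k((s))$. For $a,b\in K^*$ put
$$\langle a,b\rangle_F=\mu_F\big(a^{v_F(b)}b^{-v_F(a)}\bmod F\big).$$
The reciprocity law for tame symbols on a two-dimensional local domain \cite{St} says that $\sum_F\langle a,b\rangle_F=0$ on each of $O$ and $O'$. By Steps 2 and 3, matched curves contribute equally. So the sums over the unmatched curves of $O$ and of $O'$ are equal.

Suppose that a curve $F_1$ of $O'$ contains $\m$. Then $v=v_{F_1}|_K$ is a discrete valuation centred at the maximal ideal of $O$. Its residue field $\kappa$ is larger than $k$. Otherwise $\alpha$ and $\beta$ could be approximated to any order by polynomials over $k$ in a uniformizer of $v$, and $\omega$ would vanish to infinite order along $F_1$.

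Let $\mathcal F$ be the finite set of curves $F$ of $O'$ for which $v_F|_K$ is equivalent to $v$. They are unmatched, and each $\mu_F$ restricts to a nontrivial valuation of $\kappa$. By weak approximation, choose $\bar a\in\kappa^*$ with $\mu_F(\bar a)>0$ for all $F\in\mathcal F$. By weak approximation again, choose $a\in K$ with residue $\bar a$ at $v$, and with residue $1$ at every nontrivial valuation of $K$ that comes from an unmatched curve of $O$ or $O'$ and is inequivalent to $v$. Let $0\ne b\in\m$. The unmatched sum on $O$ is $0$, while on $O'$ it is $\sum_{F\in\mathcal F}v_F(b)\mu_F(\bar a)>0$. This is a contradiction.

Hence $O'/\m O'$ is finite-dimensional over $k$, and $O'$ is finite over $O$. Almost every curve of $O$ has exactly one prime above it, which is unramified and has the same residue field. So $K=K'$ and $O=O'$.
\end{proof}

The proof of Proposition \ref{glue} requires a uniqueness lemma, which we will use again in Section 3.

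\begin{lem}\label{uniq}
Let $C$ be a complete local domain of dimension at least two containing $\Q$, and let $D$ be a complete local ring containing $\Q$. Let $\sigma_1,\sigma_2\colon D\to C$ be ring homomorphisms, with $\sigma_1$ finite. If they induce the same map on a dense open subset of $\Spec C$, then $\sigma_1=\sigma_2$.
\end{lem}

\begin{proof}
They have the same kernel, so we may assume that they are injective. If $\alpha,\beta\in D$ are coprime, so are $\sigma_1(\alpha),\sigma_1(\beta)$. For almost all $q\in\Q$, the element $\sigma_2(\alpha-q\beta)$ vanishes on $V(\sigma_1(\alpha-q\beta))$. Thus $\sigma_1(\alpha)\sigma_2(\beta)-\sigma_2(\alpha)\sigma_1(\beta)$ lies in infinitely many height one primes, and is zero. So $\sigma_2(\alpha)/\sigma_1(\alpha)$ is the same for all nonzero nonunits $\alpha$. Replacing $\alpha$ by $c\alpha$ gives $\sigma_1(c)=\sigma_2(c)$ for all $c\in D$.
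\end{proof}

\begin{proof}[Proof of Proposition \ref{glue}]
Write $\psi(P)=\phi(P\cap B)$ for $P\in\Spec\tilde B$. Let $O_n$ be the normalization of the ring of $Y_n$. By (iii) there is a finite map $\rho_n\colon B'\to O_n$ which induces $\phi$ outside a proper closed subset $W_n$ of $\Spec O_n$. We will construct $\rho$ as a limit of the $\rho_n$.

\emph{Step 1: the limit.} Since $\tilde B$ is normal of dimension at least three, $H^2_\m(\tilde B)$ has finite length $\ell$, by local duality. The cokernel of $\tilde B/f_n\tilde B\subseteq O_n$ embeds in this module. If $\tilde\m$ is the maximal ideal of $\tilde B$, then $\tilde\m^\ell O_n\subseteq\tilde B/f_n\tilde B$, and $O_n/\tilde\m O_n$ has length at most $\ell+1$. So the ideal $\mathfrak c=(\m')^{(\ell+1)^2}$ satisfies $\rho_n(\mathfrak c)\subseteq\tilde\m/f_n\tilde B$ for every $n$.

Write $\tilde B=k[[t_1,\dots,t_s]]/\mathfrak b$. Let $k^\sharp$ be a nonprincipal ultrapower of $k$, indexed by $n$, and put
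$$B^\sharp=k^\sharp[[t_1,\dots,t_s]]/\mathfrak b\,k^\sharp[[t_1,\dots,t_s]].$$
This is the catapower of \cite{Sch}. The map $\tilde B\to B^\sharp$ is faithfully flat, and it is regular by the Jacobian criterion. Each prime $P$ of $\tilde B$ extends to a prime, because the normalization of $\tilde B/P$ stays normal and local under this base change. In particular $B^\sharp$ is a domain.

Taking ultraproducts of coefficients gives a $\tilde B$-algebra map $\prod_n\tilde B\to B^\sharp$ which kills all sequences tending to zero. For $w\in\mathfrak c$, apply it to lifts of the $\rho_n(w)$. As $f_n\to0$, this defines an additive and multiplicative map $\rho\colon\mathfrak c\to\tilde\m B^\sharp$.

\emph{Step 2: good elements.} Call $0\ne w\in\mathfrak c$ \emph{good} if, for all large $n$, the ideal $\rho_n(w)O_n$ is nonzero and radical and has no minimal prime in $W_n$. For such $w$ and $n$, the ideal $I(\phi^{-1}V(w))$ maps into $\rho_n(w)O_n$. Multiplying by $\tilde\m^\ell$ and passing to the limit, we get
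\begin{equation}\label{good}
\tilde\m^\ell\, I(\phi^{-1}V(w))\subseteq\rho(w)B^\sharp .
\end{equation}

Let $x,y\in\mathfrak c$ be coprime, and let $k'$ be a coefficient field of $B'$. We claim that $y-u$ is good for all but countably many $u\in xk'[[x]]$. By (i), each component of $V(x,y)$ lies in only finitely many $\phi(Y_n)$. So for large $n$ the images of $x,y$ are part of a system of parameters of $O_n$, and $O_n$ is finite over a power series ring $k'[[x,y,\dots]]$. This extension is \'etale outside a hypersurface, which we may take to contain the image of $W_n$. Only finitely many of the primes $y-u$ divide its equation, and the others satisfy the required conditions for this $n$. This proves the claim.

\emph{Step 3: $\rho$ is injective with values in $\tilde B$.} Let $0\ne x\in\mathfrak c$, and choose $y\in\mathfrak c$ coprime to $x$. By the claim, there is $w=y-u$ such that $w-qx$ and $w+x^2-qx$ are good for all $q\in\Q$.

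By \eqref{good}, the nonunit $\rho(w)-q\rho(x)$ vanishes only on the preimage of $\psi^{-1}V(w-qx)$. By the principal ideal theorem, it lies in $P_qB^\sharp$ for some height one prime $P_q\in\psi^{-1}V(w-qx)$. These primes are distinct. Since $\rho(w)\neq0$ by \eqref{good}, it follows that $\rho(x)\ne0$. Put
$$M_r=\{(a,b)\in\tilde B^2: a-qb\in P_q\text{ for }q=1,\dots,r\}.$$
By flatness, $(\rho(w),\rho(x))\in M_rB^\sharp$ for all $r$. If $\bigcap_r M_r$ were zero, the $M_r$ would tend to zero $\m$-adically by Chevalley's lemma, and $\rho(x)$ would be zero. So there is a nonzero $(a,b)\in\bigcap_rM_r$, and necessarily $b\ne0$.

The element $b\rho(w)-a\rho(x)$ lies in infinitely many of the primes $P_qB^\sharp$, so it vanishes. Thus $\rho(w)/\rho(x)\in K$. The same holds for $w+x^2$, and subtraction gives $\rho(x)\in K\cap B^\sharp=\tilde B$.

Hence $\rho$ extends to a field embedding $K'\to K$. As $\rho(B')\subseteq\rho(x)^{-1}\tilde B$, it restricts to a local homomorphism $\rho\colon\tilde B'\to\tilde B$.

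\emph{Step 4: $\rho$ is an isomorphism inducing $\phi$.} Let $P\in\Spec\tilde B$, and let $Q\in\Spec B'$ have height at least two. Then
\begin{equation}\label{cont}
\rho(Q)\subseteq P\quad\Longrightarrow\quad Q\subseteq\psi(P).
\end{equation}
Indeed, by the claim in Step 2, any nonzero $x\in Q\cap\mathfrak c$ is the difference of two good elements $y-u$ and $y-u-x$ of $Q$. Both lie in $\psi(P)$ by \eqref{good}.

Taking $Q=\m'$ shows that $\rho(\m')\tilde B$ is $\tilde\m$-primary. Choose a coefficient field $k_1\supseteq\rho(k')$ of $\tilde B$. Then $\tilde B$ is finite over $B'\hat\otimes_{k'}k_1$. The latter is a $d$-dimensional domain, as in Step 1, so it embeds in $\tilde B$. Hence every curve $Q$ of $B'$ is the contraction of a curve $P$ of $\tilde B$, and $\psi(P)=Q$ by \eqref{cont}. Since $\psi$ is bijective over a dense open set, \eqref{ind} holds for all curves in a dense open subset of the punctured spectrum, and hence for all primes in that subset.

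We next show that $\rho$ is an isomorphism. Let $\alpha,\beta\in\m'$ be coprime. If some $c\in k_1$ were transcendental over $\rho(k')$, then $\alpha-c\beta$ would divide no nonzero element of a power series subring $k'[[\alpha,\beta,\dots]]$ over which $B'$ is finite. The minimal primes of $\rho(\alpha)-c\rho(\beta)$ would then contract to zero in $B'$. There would be infinitely many such $c$, contradicting \eqref{ind} on a dense open set. So $k_1=\rho(k')$, and $\rho$ is finite.

Now choose a curve $P$ in that open set at which $\tilde B'\to\tilde B$ is an \'etale map of regular rings. Its contraction $P'$ has no other prime above it, provided $P$ is also chosen outside a suitable proper closed set. So $e=[K:\rho(K')]$ equals $[\kappa(P):\kappa(P')]$. We repeat Step 3 of the proof of Proposition \ref{surf}, with regular parameters $x_1,\dots,x_{d-1}$ of $\tilde B'_{P'}$ in place of $x$. Blowing up along the two branches gives, for large $N$ and $y_i=x_i/t^N$, a map of completed local rings
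$$k'[[t,y_1,\dots,y_{d-1}]]\longrightarrow k'[[t^{1/e},y_1,\dots,y_{d-1}]].$$
The branches $y_i=u_i(t^{1/e})$, where $u_i(0)=0$ and $u_1$ has order one, form a Zariski dense set. They fall into orbits of $e$ distinct curves with the same contraction. Since $\Spec\rho$ is injective on a dense open set, $e=1$.

Thus $\rho$ is an isomorphism. Applying \eqref{cont} to an arbitrary curve $P$ and $Q=\rho^{-1}(P)\cap B'$ gives \eqref{ind} for all curves, and hence for all primes. Uniqueness follows from Lemma \ref{uniq}. This completes the proof of Proposition \ref{glue} and of Theorem \ref{rec}.
\end{proof}

\section{Proof of the Main Theorem}
We now let $B=R/I$, where $R=k[[x_1,\dots,x_n]]$ with $k$ separably closed, and put $X=\Spec B$ and $E=H^n_\m(R)$. For a closed set $Y\subseteq\Spec R$ write $M_j(Y)=H^{n-j}_{I(Y)}(R)$. This module has finitely many associated primes, and $H^i_\m(M_j(Y))\cong E^{\lambda_{i,j}(Y)}$ \cite{HS,L1,L2}. We use two standard facts \cite{BS}.
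\begin{itemize}
\item[(HL)] The support of $M_j(Y)$ has dimension at most $j$, and its $j$-dimensional points are generic points of $Y$. This follows from the Hartshorne--Lichtenbaum theorem.
\item[(MV)] If $\dim(Y_1\cap Y_2)\le j-2$, then $M_j(Y_1\cup Y_2)=M_j(Y_1)\oplus M_j(Y_2)$, by the Mayer--Vietoris sequence. In particular, components of dimension less than $j$ do not affect $M_j$.
\end{itemize}

\begin{proof}[Proof of part (a)]
The formula for $\lambda_{0,0}$ is the Hartshorne--Lichtenbaum theorem. Let $i\ge1$ and $L(Y)=H^i_\m(M_i(Y))$. By (MV), we may assume that all components of $X$ have dimension at least $i$ and that $\Gamma_i$ is connected. If $\dim X=i$, then $L(X)\cong E$ by Zhang's theorem \cite{Z1}.

Otherwise we must show that $L(X)=0$. Write $X=X_>\cup X_i$, where $X_i$ is the union of the $i$-dimensional components and $X_>$ is the union of the others. Choose a closed set $W\subseteq X_>$ of pure dimension $i$ containing $X_>\cap X_i$. Let $Y$ be the union of the vertices in one connected component of the Hochster--Huneke graph of $W\cup X_i$. Then $Y$ contains a component $W_0$ of $W$.

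By (HL), the edge map $L(W_0)\to E$ of the spectral sequence $H^a_\m H^b_{I(W_0)}(R)\Rightarrow H^{a+b}_\m(R)$ is onto. It factors through $L(Y)$. So $L(W_0)\to L(Y)$ is a nonzero map between two copies of $E$, and is therefore onto. Hence $L(W)\to L(W\cup X_i)$ is onto. By (HL), so is $L(W\cup X_i)\to L(X)$. The composite factors through $L(X_>)=0$, which proves that $\lambda_{i,i}=t_i$.

Let $\chi(M)=\sum_a(-1)^a\dim_k\Ext^a_R(k,M)$. If $Y_1$ and $Y_2$ have positive dimension and meet only in the closed point, the Mayer--Vietoris sequence gives
$$\chi(M_1(Y_1\cup Y_2))=\chi(M_1(Y_1))+\chi(M_1(Y_2))+1.$$
If $\dim Y=1$, then $\chi(M_1(Y))=-1$. If $\dim Y\ge2$ and the punctured spectrum of $Y$ is connected, then $M_1(Y)=0$ by the second vanishing theorem \cite[Theorem 2.9]{HL}. Therefore
\begin{equation}\label{chi}
\chi(M_1(Y))=\gamma_2(Y)-1\qquad\text{whenever }\dim Y\ge1 .
\end{equation}
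If $\dim X\ge2$, then $\lambda_{1,1}=t_1=0$, so $\lambda_{0,1}=\gamma_2-1$.

For $\lambda_{1,2}$ we cut by a hypersurface, as in \cite{Z1,NSW}. Choose $r\in\m$ outside the nonmaximal associated primes of $M_1(X)$ and $M_2(X)$, and not vanishing on any positive-dimensional component of $X$ or of an intersection of two components of $X$. Let $X_r=X\cap V(r)$. Grothendieck's connectedness theorem gives $\gamma_2(X_r)=\gamma_3(X)$. There are exact sequences
\begin{gather*}
0\to H^1_{(r)}(M_2(X))\to M_1(X_r)\to H^0_\m(M_1(X))\to0,\\
0\to H^0_\m(M_2(X))\to M_2(X)\to M_2(X)_r\to H^1_{(r)}(M_2(X))\to0.
\end{gather*}
Applying $\chi$ and \eqref{chi}, we obtain $\gamma_3-1=\lambda_{1,2}-\lambda_{2,2}+\lambda_{0,1}$, which is the remaining formula.
\end{proof}

The topology of $X$ does not determine how its normalization is glued along curves. The next lemma shows that this gluing does not affect the columns $j\ge3$. Its proof uses the direct image of $\mathcal D$-modules in an elementary form.

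\begin{lem}\label{inv}
Suppose that $\Q\subseteq B$, and let $B\subseteq C$ be a finite extension of rings, with local factors $C_1,\dots,C_u$. Assume that the geometric fibre of $\Spec C\to X$ over every $\p$ with $\dim B/\p\ge2$ is a single point. Then $\lambda_{i,j}(B)=\sum_v\lambda_{i,j}(C_v)$ for all $i$ and all $j\ge3$.
\end{lem}

\begin{proof}
Write $C=R[t_1,\dots,t_s]/J$, and choose monic polynomials $p_a(t_a)\in J$. Consider $R[t]$-modules $M$ that are $(p_1,\dots,p_s)$-power torsion and carry a compatible action of the $\partial_a=\partial/\partial t_a$. Put
$$\textstyle\int M=M/\sum_a\partial_aM.$$
If $\partial_1w=0$ and $p(t_1)w=0$ with $p$ monic, then repeated differentiation gives $(\deg p)!\,w=0$. So $\partial_1$ is injective on $M$. Likewise $\partial_2$ is injective on $M/\partial_1M$, and so on. Hence $\int$ is an exact functor to $R$-modules. It commutes with flat base change in $R$, and therefore with local cohomology supported in ideals of $R$. For $c\in R^s$ we have
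\begin{equation}\label{res}
\textstyle\int H^{n+s}_{(\m,\,t-c)}(R[t])=E\cdot\prod_a(t_a-c_a)^{-1}\cong E.
\end{equation}

Let $H=H^s_{(p_1,\dots,p_s)}(R[t])$, and let $F^\bullet$ be the \v Cech complex of $H$ on generators of $J$, with $F^0=H$. Then $H^q(F^\bullet)=H^{q+s}_J(R[t])$. The module $H^i_\m(H^{n-j}(F^\bullet))$ is supported at the closed points of $\Spec C$. By \cite[Theorem 2.4]{L1}, its part at the $v$-th point is, compatibly with derivations, a direct sum of $\lambda_{i,j}(C_v)$ copies of a module $H^{n+s}_{(\m,\,t-c)}(R[t])$. By \eqref{res},
\begin{equation}\label{sum}
\textstyle H^i_\m\big(H^{n-j}(\int F^\bullet)\big)\cong E^{\sum_v\lambda_{i,j}(C_v)}.
\end{equation}

Expanding in powers of the $t_a^{-1}$ and taking the coefficient of $(t_1\cdots t_s)^{-1}$ defines a residue map $\int H\to R$. It is compatible with replacing the $p_a$ by monic multiples. The cohomology of $\int F^\bullet$ is supported in $X$, so the composite $\int F^\bullet\to\int H\to R$ lifts to a map $\theta\colon\int F^\bullet\to\mathbf R\Gamma_I(R)$ in the derived category.

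Let $\p\in X$ have height $h$ in $R$. Extend scalars to the strict Henselization of $R_\p$, let $E_\p$ be the injective hull of its residue field, and apply $\mathbf R\Gamma_\p$. By the computation \eqref{res} over this ring, $\theta$ becomes the sum map
$$E_\p^{\,g}[-h]\longrightarrow E_\p[-h],$$
where $g\geq1$ is the number of points in the geometric fibre over $\p$. So the fibre $N$ of $\theta$ has $H^q_\p(N_\p)\ne0$ only if $q=h\ge n-1$. Taking for $\p$ an associated prime of the lowest nonzero cohomology module of $N$ shows that $H^q(N)=0$ for $q\le n-2$. Thus $H^{n-j}(\theta)$ is an isomorphism for $j\ge3$, and the lemma follows from \eqref{sum}.
\end{proof}

\begin{proof}[Proof of part (b)]
Let $\phi\colon\Spec B\to\Spec B'$ be a homeomorphism. By (a) and \eqref{chi}, the two tables agree in all positions with $j\le2$, except possibly $(0,2)$. Since $\mathbf R\mathrm{Hom}_R(k,\mathbf R\Gamma_I(R))\cong k[-n]$, every table satisfies $\sum(-1)^{j-i}\lambda_{i,j}=1$. It therefore suffices to treat $j\ge3$. By (MV), we may assume that $B$ and $B'$ are reduced and that all their components have dimension at least three.

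Apply Proposition \ref{lin} to the restriction of $\phi^{-1}$ to a three-dimensional irreducible closed set. It gives a nonzero additive map from the maximal ideal of $B'$ to a $\Q$-vector space. So $B'$ also has characteristic zero.

Theorem \ref{rec}, applied to each component, now identifies the normalizations of $B$ and $B'$ with a single ring $\tilde B$, in such a way that $\phi(P\cap B)=P\cap B'$ for all $P\in\Spec\tilde B$. Let $C\subseteq\tilde B$ be the subring generated by $B$ and $B'$. It is finite over both.

We check the hypothesis of Lemma \ref{inv} for $B\subseteq C$. Let $\xi_1,\xi_2$ be maps from $C$ to an algebraically closed field which agree on $B$, with $\dim\xi_1(B)\ge2$. Extend them to $\tilde B$. The two images generate a domain $D$ that is finite over $\xi_1(B)$, so $D$ is complete and local of dimension at least two. The maps $\xi_1,\xi_2\colon B'\to D$ are finite, and on spectra each is the composite of $\Spec D\to\Spec B$ with $\phi$. By Lemma \ref{uniq} they are equal. Hence $\xi_1=\xi_2$ on $C$.

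By symmetry, Lemma \ref{inv} also applies to $B'\subseteq C$. Therefore
$$\lambda_{i,j}(B)=\sum_v\lambda_{i,j}(C_v)=\lambda_{i,j}(B')\qquad\text{for }j\ge3 .\qedhere$$
\end{proof}

We close with a consequence of Theorem \ref{rec} for normal rings.

\begin{cor}
Let $B$ be a complete normal local domain of dimension $d\ge3$ with algebraically closed residue field $k$ of characteristic zero. Every homeomorphism of $\Spec B$ onto itself is induced by a unique automorphism of $B$. Moreover, $B$ is regular if and only if $\Spec B$ is homeomorphic to $\Spec k[[x_1,\dots,x_d]]$.
\end{cor}

The bound $d\ge3$ is sharp, both here and in Theorem \ref{rec}. The rings $\mathbb C[[x,y]]$ and $\mathbb C[[x,y,z]]/(xy-z^2)$ each have continuum many curves, and any bijection between their curves extends to a homeomorphism of their spectra.

\end{document}
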